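# The complexity of compositional closure for Bayes Risk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Secure refinement, the compositional closure of testing by Bayes Risk, says when one probabilistic program can safely replace another. It is also Blackwell's order on statistical experiments. We determine how hard it is to check.

Given two stochastic matrices and a number $n$ in unary, deciding whether $n$ runs of the first are refined by $n$ runs of the second is EXP-complete, and so has no polynomial-time algorithm. For sequences of observations given by tables, approximating the amount by which refinement fails (Le Cam's deficiency) is PSPACE-complete. For observations given by circuits, EXP-completeness holds already when the secret has three values, whereas two values can be handled in PSPACE.

A single demonic choice makes refinement coNEXP-complete. It follows unconditionally that no sound calculus for probability, hidden state and nondeterminism has short proofs of all true refinements.

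## 1 Introduction

McIver, Meinicke and Morgan [16] showed that an implementation $I$ is as secure as its specification $S$ in every context exactly when the observations of $I$ can be made by splitting and merging those of $S$. That relation is *secure refinement*, $S\sqsubseteq I$. The purpose of their characterisation is to let us check refinement without quantifying over contexts. We ask what the check costs.

### 1.1 Checking refinement for deterministic programs

For deterministic programs, asking for more security makes the problem easier. Yasuoka and Terauchi [23] proved that comparing the leakage of two loop-free Boolean programs at the uniform prior is #P-hard. Comparing them at *all* priors, which is refinement, is only coNP-complete.

### 1.2 Checking refinement for probabilistic programs

For one noisy observation given by a table, refinement is a small linear program. The next case is a sequence of such observations of one secret. Elementary testing is still easy there: we estimate Bayes Risk or Shannon Entropy by sampling runs and computing their posteriors. The linear program for refinement, however, now has exponential size.

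There were reasons to hope that this size could be avoided. The comparison of repeated experiments goes back to Blackwell [3]. For sufficiently many repetitions it is governed, generically, by Rényi-type divergences, which simply add over observations [19,8]. Related exact problems for two-valued secrets are #P-hard, but have polynomial-time approximation schemes [20,2,10].

### 1.3 Results: a summary

We show that refinement of such programs can express any exponential-time computation. Specifically:

1. Refinement is **EXP-complete**, even between repetitions of two explicit tables (§4).
2. Approximating its failure to inverse-polynomial accuracy is **PSPACE-complete**, even for two sequences of tables that differ only in their last statement (§5).
3. When observations are given by circuits, EXP-completeness holds for a **three-valued secret**. Three is the least possible unless PSPACE = EXP (§6).
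4. With demonic choice, the combination of features posed as a challenge in [16], refinement is **coNEXP-complete** (§7).

The first, second and fourth results share a construction, given in §3. The third is geometric. The upper bounds are collected in Appendix A.

## 2 Observation programs and their refinement

A hidden variable takes values $h$ in a finite set $\mathcal H$. A *channel* $A$ is a stochastic matrix $A(y\mid h)$ with one row for each $h$. As a command, it draws $y$ from row $h$ and shows it to the attacker, leaving $h$ unchanged.

An *observation program* is a sequence $A_1;\dots;A_k$, and $A^n$ means $n$ copies of $A$. The program is *tabular* if its channels are written out as tables of rationals. It is a *circuit program* if they are given by Boolean circuits reading $h$ and fair coins. Our lower bounds pass to any language containing the programs concerned.

The attacker remembers all she sees, so a program $P$ is itself a channel. Its columns $P_y\in\mathbb R^{\mathcal H}$, called *fractions*, are the coordinatewise products of columns of its statements.

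**Definition 1** *Refinement* [16]. We have $S\sqsubseteq I$ when there is a channel $R$ such that $I_z=\sum_y R(z\mid y)S_y$ for all $z$. □

Thus the fractions of $S$ are divided up and reassembled into those of $I$. Multiplying a coordinate by the same positive number on both sides changes nothing. In particular, refinement at the uniform prior is equivalent to refinement at every prior.

A *gain function* [1] gives a payoff $g(a,h)\in[0,1]$ to each of finitely many actions $a$. Define

$$V_g(P)=\frac1{|\mathcal H|}\sum_y\max_a\sum_h g(a,h)P_y(h),\qquad \delta(S,I)=\sup_g\big(V_g(I)-V_g(S)\big).$$

The quantity $\delta$ is Le Cam's *deficiency* at the uniform prior. The following facts are classical [3,13]; their security forms are in [16,18].

**Lemma 1** *Testing.* The deficiency $\delta(S,I)$ is the minimum, over $R$, of the total variation distance between the joint distributions of $(h,z)$ under $I$ and under $S$ post-processed by $R$. In particular, $S\sqsubseteq I$ iff $\sum_y\Phi(S_y)\ge\sum_z\Phi(I_z)$ for every maximum $\Phi$ of finitely many linear functionals.

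*Proof.* Post-processing cannot increase $V_g$, and moving a joint distribution by distance $\varepsilon$ changes $V_g$ by at most $\varepsilon$. So $\delta$ is at most the minimum. Conversely, the distance is the largest difference in expectation of a function $g(z,h)\in[0,1]$. By the minimax theorem, one $g$ achieves the minimum distance against every $R$, and the best $R$ for that $g$ earns $V_g(S)$. Finally, any $\Phi$ becomes a gain function after shifting and scaling. □

Gain functions correspond to contexts. Given $g$ with $n$ actions, overwrite $h$ by action $a$ with probability $g(a,h)/n$, and otherwise by one of many fresh values chosen uniformly. The chance of then guessing the secret in one try, its *Bayes Vulnerability*, is as close as we like to $V_g/n$.

## 3 Allocation problems as refinement problems

### 3.1 Allocation systems

We first describe a family of exponentially large linear programs with short descriptions.

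Let $W=\Sigma_1\times\dots\times\Sigma_k$, where the alphabets are listed explicitly. Elements of $W$ are *sites*. A *box* is a nonempty product $F_1\times\dots\times F_k\subseteq W$.

**Definition 2** *Allocation system.* An allocation system on $W$ lists:

- A set $O$ of *options*.
- A set of *bans* $(o,F)$, each forbidding option $o$ throughout box $F$. Every site must retain an allowed option.
- A set of $m\ge1$ *resources*. Resource $r$ has a set $J_r$ of positions, a rational capacity $c_r$, and rational usages $u(o,r)\in[0,1]$.

An *$r$-pool* is an equivalence class of sites agreeing on $J_r$. All $r$-pools have the same size $n_r$, and we require $0\le c_r\le n_r$.

A *solution* gives each site $w$ a distribution $p_w$ on its allowed options, such that the loads $U_r(w)=\sum_o p_w(o)u(o,r)$ sum to at most $c_r$ over every $r$-pool. □

We say that an option *records* some coordinates when it specifies their values and is banned wherever one of those values is wrong.

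Unsolvability is certified by *prices*: numbers $\pi_r(w)\in[0,1]$ that are constant on each $r$-pool. Their *surplus* is

$$\gamma=\frac1{|W|}\sum_w\Big(\kappa(w)-\sum_r\frac{c_r}{n_r}\pi_r(w)\Big),\qquad\text{where}\quad \kappa(w)=\min_{o\text{ allowed at }w}\ \sum_r u(o,r)\pi_r(w).$$

An unsolvable system has prices with $\gamma>0$. To see that, strictly separate the compact convex set of achievable pool loads from the set of all vectors below the capacities. The normal is nonnegative, and can be scaled into $[0,1]$.

### 3.2 The two programs

Given a system, we take the following secret values, each with an associated box $B(h)$:

- a value $0$, a value $*$, and one value for each resource $r$, all with box $W$;
- a *pin* $(j,a)$ for each position $j$ and each $a\in\Sigma_j$, with box $\{w:w_j=a\}$;
- one value for each ban $(o,F)$, with box $F$.

Let channel $T_j$ output a uniform element of the $j$th factor of $B(h)$. Then $T=T_1;\dots;T_k$ outputs a uniform site in $B(h)$.

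Write $e_h$ for unit vectors. Let $\mathbf p_J$ be the sum of all $e_{(j,a)}$ with $j\in J$, and let $\mathbf p$ be the sum over all pins. Before normalisation, channel $S_0$ has these columns:

| Column | Vector |
|---|---|
| option $o$ | $e_0+\sum_r(1-u(o,r))e_r+\mathbf p+\sum_{\text{bans }\beta\text{ of }o}e_\beta$ |
| stock of $r$ | $(c_r/n_r)(e_r+\mathbf p_{J_r})$ |
| spare of $r$ | $e_r+e_*$ |
| filler for $h$, where $h$ is a pin or $*$ | $(2m+1)e_h$ |

Let $N_h$ be the sum of row $h$, and put $N=|O|+3m+1$. Then $1\le N_h\le N$. Channel $I_0$ has just two columns:

$$d=e_0+\sum_r e_r+(m+1)\mathbf p,\qquad d'=\sum_hN_he_h-d\ \ge\ 0.$$

Dividing row $h$ by $N_h$ makes both matrices stochastic. Our programs are

$$S=T;S_0\qquad\text{and}\qquad I=T;I_0.$$

For a vector $s$, let $s^w$ be $s$ with coordinate $h$ set to zero whenever $w\notin B(h)$. After multiplying coordinate $h$ by $N_h|B(h)|$, the fractions of $S$ and $I$ are exactly the vectors $s^w$, for sites $w$ and the columns $s$ above. We work in those scaled coordinates.

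The design rests on the fact that a positive entry cannot be cancelled. The zeros of $d^w$ prevent it from receiving banned options, options from other sites, stock from other pools, or spares.

### 3.3 From solutions to refinements

Suppose that $p$ is a solution. We divide up the fractions of $S$ in four steps.

**(A) Options.** Give the share $p_w(o)$ of the option fraction at $w$ to $d^w$, and the rest to $(d')^w$. Both then have the right entries at $0$ and at every ban. At resource $r$, the fraction $d^w$ still needs $U_r(w)$.

**(B) Stock.** The vector $v=(e_r+\mathbf p_{J_r})^w$ is constant on an $r$-pool, and that pool's stock fractions sum to $c_rv$. Give $U_r(w)v$ to each $d^w$ in the pool, as the capacity constraint permits. Share the remainder equally among the pool's fractions $(d')^w$. Each receives $\ell v$, where $0\le\ell\le c_r/n_r$.

**(C) Spares.** At coordinate $r$, the fraction $(d')^w$ needs $\sum_o(1-u(o,r))+c_r/n_r$ altogether. So it is still short by

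$$1+c_r/n_r-U_r(w)-\ell .$$

That lies in $[0,2]$ and averages to $1$ over each pool. There is one spare $e_r+e_*$ per site, so the spares meet these shortfalls exactly.

**(D) Fillers.** Only the pins and $*$ remain, and none has been overfilled:

- At pin $(j,w_j)$, the fraction $d^w$ has received at most its required $m+1$.
- At that pin, $(d')^w$ has received at most $|O|+m$, which is at most its required $N_{(j,w_j)}-(m+1)$.
- Neither has received anything at a pin that disagrees with $w$.
- At $*$, the fraction $d^w$ has received nothing, and $(d')^w$ has received at most $2m$ of its required $3m+1$.

Fillers are multiples of unit vectors, and $S,I$ have equal totals in every coordinate. The fillers therefore complete the assembly exactly, and $S\sqsubseteq I$.

### 3.4 From prices to distinguishing tests

Suppose that we have prices with surplus $\gamma$. For each site $w$, define a linear functional $\phi_w$ by

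$$\phi_w(e_0)=\kappa(w)-\sum_r\pi_r(w),\qquad \phi_w(e_r)=\pi_r(w),\qquad \phi_w(e_{(j,w_j)})=0.$$

On the other pins, on bans and on $*$, it takes the penalty value $-m$. All these values lie in $[-m,m]$. Put $\Phi=\max(0,\max_w\phi_w)$, and consider the fractions of $S$ at a site $w'$.

- On option $o$, the value of $\phi_w$ before penalties is $\kappa(w)-\sum_r u(o,r)\pi_r(w)\le m$. This is nonpositive if $w=w'$ and $o$ is allowed there. Otherwise a penalty applies. So $\Phi=0$.
- On the stock of $r$, the value is $(c_r/n_r)\pi_r(w')$ if $w,w'$ share an $r$-pool. Otherwise it is nonpositive.
- On spares and fillers, $\Phi=0$.

For $I$ we have $\Phi(d^w)\ge\phi_w(d^w)=\kappa(w)$, and $\Phi\ge0$ on the other fractions. Hence the sum of $\Phi$ over $I$ exceeds its sum over $S$ by at least $\gamma|W|$.

To undo the scaling, use one action with constant gain $1/2$, and one action for each $w$ with gain

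$$g(w,h)=\frac12+\frac{\phi_w(e_h)\,N_h\,|B(h)|}{2mN|W|}\ \in[0,1].$$

For either program, $V_g$ is $1/2$ plus the sum of $\Phi$ divided by $2mN|W||\mathcal H|$. We have proved

**Lemma 2** *Allocation Lemma.* From an allocation system we can construct, in polynomial time, tabular programs $S=T;S_0$ and $I=T;I_0$ such that $S\sqsubseteq I$ iff the system has a solution. Prices with surplus $\gamma$ give $\delta(S,I)\ge\gamma/(2mN|\mathcal H|)$. □

## 4 Refinement is EXP-complete

### 4.1 Computations as allocations

Acceptance by an alternating polynomial-space Turing machine is EXP-complete [4]. We may assume that the head moves at every step, stays within the given tape, and has at most two possible moves.

The accepting configurations form the least set closed under *rules* of the form "if these $t$ distinct successors are accepting, so is this configuration", where $t\in\{0,1,2\}$. Rules are instances of polynomially many *templates*. A template specifies the state, the head position $p$, the symbol at $p$, and the moves taken.

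Let sites be configurations, with one coordinate for the state and head position and one for each tape cell. An option consists of a *verdict*, 0 or 1, and a record of the state, the head position and the cells within distance one of the head. We ban verdict 1 at the initial configuration.

For each template, with head position $p$ and $t$ premises, introduce a resource of capacity $t$. Its set $J_r$ consists of the tape cells other than $p$, so each pool contains exactly one instance of the template. Within the pool, that instance's configurations are identified by their state, head position and symbol at $p$. Their options record all of these.

We can therefore assign usage 1 to the options giving verdict 1 to a premise or verdict 0 to the conclusion, and usage 0 to all others.

If the machine rejects, the true verdicts form a solution. Conversely, consider any solution. If all premises of a rule have verdict 1 with probability one, the capacity forces the same for its conclusion. By induction this holds at every accepting configuration, so the initial configuration is not accepting.

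Since EXP is closed under complement, Lemma 2 shows that refinement of tabular programs is EXP-hard.

### 4.2 Sequences as repetitions

**Lemma 3** *Repetition Lemma.* From tabular programs $S=S_1;\dots;S_k$ and $I=I_1;\dots;I_k$ we can construct, in polynomial time, tables $A,B$ such that $A^k\sqsubseteq B^k$ iff $S\sqsubseteq I$.

*Proof.* Add $2k$ secret values $\alpha_j,\omega_j$, called *tags*. Writing $[\cdot]$ for an indicator, give $A$ these columns:

| Column | At $h\in\mathcal H$ | At $\alpha_j$ | At $\omega_j$ |
|---|---|---|---|
| $(i,y)$ | $\varepsilon S_i(y\mid h)$ | $\varepsilon[j\ne i]$ | $\varepsilon[j\ne i]$ |
| $\sigma_i$, for $1\le i\le k$ | $c$ | $c$ | $c[j\ne i]$ |
| $\rho_{h'}$, for $h'\in\mathcal H$ | $c[h=h']$ | $0$ | $c\eta$ |

Give $A$ also a column $ce_t$ for each tag $t$. Give $B$ only the columns $(i,z)$, made from $I_i$ in the same way as $(i,y)$.

Let $s$ be the total number of columns so far, and put

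$$c=\frac1{2s},\qquad \eta=\frac{2^{-k}}{|\mathcal H|},\qquad \varepsilon=\frac{c^k}{ks}.$$

Complete each table with a *blank* column that makes its rows sum to one. The blank entries lie in $[1/2,1]$, and all numbers have polynomial length.

Call a nonzero fraction *clean* if it vanishes on all tags. A clean fraction of $B^k$ uses every index $i$ exactly once.

The same is true of $A^k$. A clean fraction cannot use a column $ce_t$. To vanish at $\omega_i$ it must use $(i,y)$ or $\sigma_i$, and doing so for every $i$ occupies all $k$ places. To vanish at $\alpha_i$ as well, it must use $(i,y)$.

Thus the clean fractions of $A^k$ and $B^k$ are $k!$ copies of the nonzero fractions of $S$ and $I$, scaled by $\varepsilon^k$. Clean fractions can be assembled only from clean fractions, and their totals agree. So $A^k\sqsubseteq B^k$ implies $S\sqsubseteq I$.

Conversely, suppose $S\sqsubseteq I$, and use it to assemble the clean fractions. Let $f$ be a remaining nonzero fraction of $B^k$ with $t\ge1$ non-blank factors. It omits some index $i$, and so

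$$f(h)\le\varepsilon^t\quad(h\in\mathcal H),\qquad f(\omega_i)\ge2^{-k}\varepsilon^t\ge\eta\sum_{h\in\mathcal H}f(h).$$

Hence $f$ is a nonnegative combination of vectors $e_h+\eta e_{\omega_i}$ and unit vectors at tags.

Each of those vectors, multiplied by $c^k$, is a fraction of $A^k$. For the first kind use $\rho_h$ together with all $\sigma_j$ for $j\ne i$; for the second repeat a tag's column. The supply is sufficient, because all these $f$ together have at most $ks\varepsilon=c^k$ in any coordinate.

Everything left over goes to the all-blank fraction of $B^k$, which is then correct because the row sums agree. □

With the upper bound of §A.1, we obtain

**Theorem 1** *Refinement is EXP-complete.* Refinement of tabular programs is EXP-complete. So is deciding $A^n\sqsubseteq B^n$, given tables $A,B$ and $n$ in unary. □

By the time hierarchy theorem, neither problem has a polynomial-time algorithm.

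## 5 Approximate refinement is PSPACE-complete

The failures of refinement in §4 can be extremely small. To get substantial ones we use the polynomials of the Shamir–Shen protocol [22]. Requiring its successive claims to agree only in distribution is an idea that appears in Liu's work on quantum proof systems [14]. Here we also need every step to be local, so that tables suffice.

### 5.1 A local arithmetisation

Take a quantified 3-CNF formula with $n$ variables and $s$ clauses; deciding its truth is PSPACE-complete. Put $L=(s+n)(n+1)$, and choose a prime $q$ between $4L$ and $8L$.

Starting from $f_0=1$, define polynomials $f_1,\dots,f_L$ on $\mathbb F_q^n$. Step $i$ has a direction $j=j_i$. Writing $G(t)=f_{i-1}(w[j{:=}t])$, it sets $f_i(w)$ to one of:

| Step | Value |
|---|---|
| include a clause containing variable $j$, with multilinear polynomial $C$ | $C(w)G(w_j)$ |
| apply $\forall$ to variable $j$ | $G(0)G(1)$ |
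| apply $\exists$ to variable $j$ | $1-(1-G(0))(1-G(1))$ |
| linearise variable $j$ | $(1-w_j)G(0)+w_jG(1)$ |

First include the clauses, and then apply the quantifiers from the inside out. After each of those steps, linearise all $n$ variables.

Every $f_i$ has degree at most two in each variable. Linearisation preserves values at Boolean points, so $f_L$ is the constant truth value of the formula. Each step uses only $G$ and at most three coordinates of $w$.

### 5.2 The allocation system

Sites are pairs $(i,w)$ with *level* $0\le i\le L$ and $w\in\mathbb F_q^n$.

An option records its level $i$, and also $w_{j_{i+1}}$ if $i<L$. For $i\ge1$ it further records the coordinates used by step $i$, and names a univariate polynomial $G$ of degree at most two. Its *claim* is the value that the table above computes from that $G$. At level 0 the claim is 1.

At level $L$ we keep only options claiming 1. The choice $G=1$ is among them, because the last step is a linearisation. There are at most $(L+1)q^7$ options.

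For $1\le i\le L$ and $t,a\in\mathbb F_q$, introduce a resource $(i,t,a)$ of capacity 1. Its set $J_r$ consists of the coordinates of $w$ other than $j_i$. A pool is thus a line in direction $j_i$, taken at all levels. The nonzero usages are:

- $1/q$, for a level-$i$ option with $G(t)\ne a$;
- $1$, for a level-$(i-1)$ option that records $w_{j_i}=t$ and claims $a$.

Call a pool of this resource *true* if $f_{i-1}$ has value $a$ at point $t$ of its line.

**If the formula is true,** choose the correct $G$ everywhere. A true pool has load 1 from level $i-1$ and none from level $i$. Any other pool has load $q\cdot(1/q)$ from level $i$ and none from level $i-1$. This is a solution.

**If the formula is false,** give the true pools of resources $(i,t,a)$ the price $\theta_i=(1-2/q)^{i-1}$, and give all other pools price zero. Then every allowed option at $(i,w)$ costs at least $\theta_{i+1}$:

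- If its claim equals $f_i(w)$, then $i<L$, and it uses one unit priced at $\theta_{i+1}$.
- Otherwise $i\ge1$ and its $G$ is incorrect. That $G$ is wrong at $q-2$ or more points, which costs at least $(1-2/q)\theta_i$.

For each $i$ there are $q^n$ true pools. The surplus is therefore at least

$$\frac1{L+1}\Big(\sum_{i=0}^{L}\theta_{i+1}-\sum_{i=1}^L\theta_i\Big)=\frac{(1-2/q)^L}{L+1}\ \ge\ \frac1{2(L+1)}.$$

Lemma 2 turns this into an inverse-polynomial deficiency. With §A.2 we obtain

**Theorem 2** *Approximation is PSPACE-complete.* Given tabular programs $S,I$ and $1/\varepsilon$ in unary, distinguishing $S\sqsubseteq I$ from $\delta(S,I)\ge\varepsilon$ is PSPACE-complete. This holds even when the programs differ only in their last statement, and that statement of $I$ reveals one bit. □

Le Cam's worst-case deficiency, which maximises the simulation error over $h$ instead of averaging it, lies between $\delta$ and $|\mathcal H|\delta$. So it too is PSPACE-hard to approximate.

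**Corollary 1** *Perfect security versus almost total failure.* Allow several independent hidden variables, with each table reading one of them, and let $b\ge2$ be given in unary. It is PSPACE-hard to distinguish $S\sqsubseteq I$ from the existence of a $g$ with $V_g(S)\le2^{-b}$ and $V_g(I)\ge1-2^{-b}$.

*Proof.* Run the programs of Theorem 2 on each of $t$ independent secrets. This preserves refinement.

In the other case, take $g$ with $V_g(S)=\theta$ and $V_g(I)\ge\theta+\varepsilon$. The new gain function takes $t$ actions, and pays 1 if their average gain is at least $\theta+\varepsilon/2$, and 0 otherwise. By Hoeffding's inequality, $I$ earns at least $1-e^{-t\varepsilon^2/2}$.

For $S$, the average of the $t$ optimal posterior expected gains exceeds $\theta+\varepsilon/4$ with probability at most $e^{-t\varepsilon^2/8}$. The secrets remain independent given the observations. So outside that event, any choice of actions is paid with probability at most $e^{-t\varepsilon^2/8}$. Take $t=\lceil8(b+1)/\varepsilon^2\rceil$. □

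In the second case of the corollary, the context of §2 makes the Bayes Vulnerability of $I$ exponentially larger than that of $S$.

## 6 Three secret values suffice

With three secret values, normalised fractions are points in a plane, and Lemma 1 becomes a statement about convex functions of two variables. We encode a computation in the creases of such a function. The intuition is Maxwell's correspondence between creases and tensions in a planar framework [15], but the proof is direct.

### 6.1 Derivations as matrices

Return to the machine of §4.1. For every configuration, and every stage $t$ from 1 to the number of configurations, introduce the proposition "this configuration accepts by stage $t$". Rules at stage $t$ take their premises from stage $t-1$; at stage 1 only rules without premises apply. The machine accepts iff the *goal*, the initial configuration at the last stage, is derivable.

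Number the propositions $1,\dots,Y$. Form a matrix $M$ with one column per rule, in order of stage, having $+1$ at the conclusion and $-1$ at each premise. Unused column numbers get zero columns. Append a last column $C$ whose only nonzero entry is $-1$ at the goal.

Each column has at most three nonzero entries, computable in polynomial time from its number. In each row, the positive entries precede the negative ones. We need two facts.

**(a)** If the goal is derivable, there is $u\ge0$ with $u_C=1$ and $\sum_{\rho\le\sigma}M_{y\rho}u_\rho\ge0$ for all $y,\sigma$.

For this, count the uses of each rule in a derivation tree. That gives $Mu=0$, and the order of the signs gives the claim about partial sums.

**(b)** If the goal is not derivable, let $Z$ be the set of underivable propositions. Then $\sum_{y\in Z}(Mu)_y\le-u_C$ for all $u\ge0$.

This holds because every rule with its conclusion in $Z$ has a premise in $Z$.

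### 6.2 Matrices as inequalities for convex functions

Put $K=8Y$ and $X=(C+1)K$. Taking columns $0$ and $C+1$ of $M$ to be zero, draw the paths

$$x_\rho(y)=\rho K-\sum_{e=1}^Y M_{e\rho}\,(y-e)_+\qquad(0\le\rho\le C+1,\quad 0\le y\le Y+1).$$

Path $\rho$ stays within $3Y$ of $\rho K$, so consecutive paths are horizontally at least 1 apart. Together with the horizontal lines at integer heights, they cut $[0,X]\times[0,Y+1]$ into trapezoids.

Write $\Delta^2$ for the centred second difference in $y$. For a trapezoid with vertices $v_1,\dots,v_4$, let $\bar v$ be their average. Define

$$J(f)=\sum_{\text{trapezoids}}\Big(\sum_{i=1}^4f(v_i)-4f(\bar v)\Big)+\sum_{y=1}^Y\Delta^2f(0,y).$$

Every term is nonnegative when $f$ is convex.

Let $a_\rho(y)$ be the slope of $f$ between paths $\rho$ and $\rho+1$ at height $y$. Put $u_\rho(f)=a_\rho(0)-a_{\rho-1}(0)$, and

$$E(f)=5KXY\,J(f)-K\,u_C(f).$$

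**Lemma 4** *Planar encoding.* The goal is underivable iff $E(f)\ge0$ for every maximum $f$ of finitely many affine functions.

*Proof.* Suppose the goal is derivable. With $u$ from (a), put

$$f(x,y)=\sum_{\rho=1}^C u_\rho\,(x-x_\rho(y))_+ .$$

This is continuous, affine on each trapezoid, and convex across each path. Across height $y$, between paths $\sigma$ and $\sigma+1$, its vertical derivative jumps by $\sum_{\rho\le\sigma}M_{y\rho}u_\rho\ge0$. So $f$ is convex on the rectangle, where it is the maximum of its affine pieces. It has $J(f)=0$ and $u_C(f)=1$, giving $E(f)<0$.

Now suppose the goal is underivable, and let $f$ be convex. Write $J=J(f)$ and $u_\rho=u_\rho(f)\ge0$.

In any trapezoid, subtract an affine function supporting $f$ at $\bar v$. The four remaining vertex values are nonnegative, and sum to that trapezoid's term in $J$. Its horizontal sides have length at least 1, so their two slopes differ by at most that term. Adding along a column of trapezoids gives $|a_\rho(y)-a_\rho(0)|\le J$ at integer heights.

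Put $D(y)=f(X,y)-f(0,y)$. Summation by parts gives

$$D(y)=\sum_{\rho=0}^C a_\rho(y)\big(x_{\rho+1}(y)-x_\rho(y)\big)=a_C(0)X-\sum_{\rho=1}^Cu_\rho x_\rho(y)+\xi(y),$$

where $|\xi(y)|\le XJ$.

For $1\le y\le Y$ we have $\Delta^2x_\rho(y)=-M_{y\rho}$. We also have $\Delta^2D(y)\ge-J$, because $\Delta^2f(X,y)\ge0$ and $\Delta^2f(0,y)\le J$. Hence

$$(Mu)_y\ \ge\ -J-4XJ\ \ge\ -5XJ.$$

Fact (b) now gives $u_C\le5XYJ$, which is $E(f)\ge0$. □

### 6.3 Inequalities as programs

The functional $E$ has integer coefficients and vanishes on affine functions. Listing its terms with multiplicity gives

$$E(f)=\sum_i f(p_i)-\sum_i f(q_i),$$

where the two lists have equal lengths and equal sums. Their points have coordinates in $\frac14\mathbb Z$, and are computable in polynomial time from $i$.

Map each point $(x,y)$ to the nonnegative integer vector

$$v(x,y)=4\,(x,\ y,\ X+Y+1-x-y).$$

Choose the least $b$ such that $2^b$ exceeds both the list length and $4(X+Y+1)$. On secret $h\in\{1,2,3\}$, program $S$ draws $b$-bit numbers $i,t$ uniformly. It reveals $i$ if that is a list index and $t<v(p_i)_h$; otherwise it reveals $\bot$. Program $I$ does the same with $q_i$.

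Their fractions are $4^{-b}v(p_i)$ and $4^{-b}v(q_i)$ respectively, together with a fraction for $\bot$ that is the same in both. Linear functionals composed with $v$ are exactly the affine functions of $(x,y)$. Lemmas 1 and 4 therefore show that $S\sqsubseteq I$ iff the machine rejects. With §A.1 and §A.3 we obtain

**Theorem 3** *The threshold is three.* Refinement of circuit programs with a three-valued secret is EXP-complete. With a two-valued secret it is in PSPACE. □

## 7 Demonic choice makes refinement coNEXP-complete

Now allow statements $A\sqcap A'\sqcap\cdots$. Following [17,5], the choice is visible, and is made by a demon who knows the earlier observations but not the secret. The value $V_g$ is maximised over the demon's strategies, and $S\sqsubseteq I$ means that $V_g(S)\ge V_g(I)$ for every $g$.

We reduce from the following NEXP-complete problem [11]. Given tile types, horizontal and vertical compatibility relations, a corner type $\tau_0$, and $n$ in unary, can the $2^n\times2^n$ square be tiled with $\tau_0$ at $(0,0)$? The demon will propose a tiling, and a solution of our allocation system will have to find a fault in it.

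A site consists of a role, *tile* or *inspector*, and the bits of two $n$-bit numbers $x,y$. Options record their role.

- A tile option is *labelled* with a tile type. It records the position of the lowest 1 in each of $x$ and $y$, or that there is none.
- An inspector may be *idle*, or make a *complaint*.
- A horizontal complaint $(i,\tau,\tau')$ names an incompatible pair. It is allowed when the lowest 0 of $x$ is bit $i$. Vertical complaints are analogous.
- A corner complaint is allowed only at $(0,0)$.

One resource has $J_r=\emptyset$ and capacity $4^n-1$, and the idle option uses one unit of it. So some inspector must complain with positive probability.

Each horizontal complaint has two resources of its own, both of capacity 1, and uses one unit of each. Tile options use them as follows.

- For the first, $J_r$ consists of all bits of $x,y$. One unit is used by each tile option whose label is not $\tau$.
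- For the second, $J_r$ consists of $y$ and the bits of $x$ above $i$. One unit is used by each tile option whose label is not $\tau'$ and whose first coordinate has its lowest 1 at bit $i$. In the complainant's pool, the only tile site with that bit pattern is $(x+1,y)$.

Vertical complaints are treated symmetrically. The corner complaint has one resource like the first, used also by tile options labelled $\tau_0$. All other usages are zero.

Let $b$ assign a tile type to every site, and additionally forbid at $w$ all labelled options whose label is not $b(w)$. A complaint can then have positive probability only if it describes a real fault. Conversely, one correct complaint, with every other inspector idle, gives a solution. So this restricted system is solvable iff $b$ fails to give a valid tiling.

It remains to let the demon choose $b$. Extend §3.2 with a secret value $\lambda_\tau$ for each type, having box $W$ and its own filler. Add $e_{\lambda_\tau}$ to the columns of options labelled $\tau$. Let $I_\tau$ have the column $d+e_{\lambda_\tau}$ and its complement to the row sums, and put

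$$S=T;S_0,\qquad I=T;\big(\sqcap_\tau I_\tau\big).$$

A deterministic strategy for $I$ is exactly a function $b$. Call the resulting channel $I^b$. The proof of Lemma 2 applies to $S$ and $I^b$, with two additions.

- In §3.3, the first fraction at $w$ receives at most 1 at $\lambda_{b(w)}$, and nothing at the other labels. The second receives at most $N_{\lambda_\tau}-(2m+1)$ at each $\lambda_\tau$. So fillers again complete both.
- In §3.4, set $\phi_w(e_{\lambda_\tau})$ to $0$ if $\tau=b(w)$, and to $-m$ otherwise. The newly forbidden options then incur a penalty.

Hence $S\sqsubseteq I^b$ iff $b$ is faulty. Since $S$ has no choices, $S\sqsubseteq I$ iff $S\sqsubseteq I^b$ for all $b$, that is iff no tiling exists. With §A.4 we obtain

**Theorem 4** *Demonic refinement is coNEXP-complete.* Refinement of tabular programs with demonic choice is coNEXP-complete, even when $S$ has no choice and $I$ has a single choice statement. □

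**Corollary 2** *No calculus has short proofs throughout.* No sound proof system, with proofs checkable in polynomial time, has polynomial-length proofs of all true refinements between such programs.

*Proof.* Otherwise coNEXP ⊆ NP. Then NEXP ⊆ coNP ⊆ EXP ⊆ coNEXP ⊆ NP, contrary to the nondeterministic time hierarchy theorem. □

## 8 Conclusion: consequences and open problems

Closing an easily estimated security measure under contexts produces a provably intractable order, even for programs that only observe a fixed, small secret.

The witnesses to that order are affected too. The completeness theorem of [16] gives a distinguishing context for every failure of refinement. Unless PSPACE = EXP, those contexts cannot always be loop-free programs of polynomial size, since we could enumerate and evaluate all such contexts in polynomial space. For successful refinements, Corollary 2 shows that some stepwise developments must be long, whichever efficiently checkable laws we adopt. Without demonic choice the same holds unless NP = EXP.

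We leave two cases open. Is approximation to a *constant* accuracy hard for tabular programs over one explicitly listed secret? And does Theorem 3 hold with tables in place of circuits?

### Related techniques

The closest complexity results are those for deterministic programs [23] and for pairs of product distributions [20,2], described in §1. The large-sample criteria of [19,8] are consistent with Theorem 1: they concern sufficiently large $n$ under strict inequalities, while our $n$ is given.

Encoding derivations as linear programs is due to Dobkin, Lipton and Reiss [7]. Hardness for exponential time and polynomial space is known for games with a general polynomial-time referee [9]. Other restricted families of linear programs are known to be universal [6,21]. Liu [14] uses the Shamir–Shen polynomials to prove that it is PSPACE-hard to decide whether some input distribution makes a sampling circuit's output uniform, or all leave it far from uniform.

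Those reductions have either a circuit or an explicit list of constraints in which to hold the computation. In Theorems 1, 2 and 4 the computation is carried by the supports and weights of independent observations. In Theorem 3 it is carried by convexity in the plane.

## A Proofs of the upper bounds

These bounds hold for both tabular and circuit programs.

### A.1 Exact refinement is in EXP

All fractions can be listed in exponential time. Definition 1 is then a rational linear program of exponential size, and linear programming takes time polynomial in that size.

### A.2 Approximation is in PSPACE

Gutoski and Wu [12] prove the following. Suppose that a randomised polynomial-time referee talks privately to one prover, then privately to an opposing prover, and then declares a winner. Distinguishing optimal winning probabilities that differ by an inverse polynomial is in PSPACE.

Our referee draws $h$ uniformly and runs $S$. It sends the observation to the first prover, who answers with an observation $z$ of $I$. The referee then tosses a coin, and on heads replaces $(h,z)$ by a fresh pair from a run of $I$. The second prover sees the resulting pair, and wins by guessing the coin.

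By Lemma 1, the second prover's optimal winning probability is $(1+\delta(S,I))/2$. Rational probabilities can be sampled with exponentially small error, which preserves an inverse-polynomial gap.

### A.3 Two secret values are in PSPACE

On the nonnegative quadrant, a maximum of finitely many linear functionals is a linear functional plus a nonnegative combination of the functions $|tv_1-(1-t)v_2|$, for $t\in[0,1]$. By Lemma 1 it suffices to test those functions.

The difference between their sums over $S$ and over $I$ is piecewise linear in $t$. Its breakpoints are rationals of polynomial length. We can enumerate all such rationals, and evaluate the sums exactly, in polynomial space.

### A.4 Demonic refinement is in coNEXP

Let $\mathcal K$ be the set of channels obtainable from $S$ by a randomised strategy, followed by post-processing into the observations of $I$. Regard that final output as one more choice.

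For each history $H$ of choices and observations, and each next choice $a$, introduce a variable $r(H,a)\ge0$. It represents the product of the strategy's choice probabilities up to and including $a$. Require $\sum_a r(H,a)$ to equal the variable for the preceding choice, or 1 initially.

Taking ratios shows that these equations describe exactly the randomised strategies. The resulting channel is linear in $r$. So $\mathcal K$ is a polytope whose membership problem is a linear program of exponential size.

Deterministic strategies suffice to attain $V_g(I)$. Thus $S\sqsubseteq I$ if $I^b\in\mathcal K$ for every deterministic $b$. If some $I^b\notin\mathcal K$, a separating hyperplane, shifted and scaled, is a gain function with $V_g(I)>V_g(S)$. Failure of refinement can therefore be verified by guessing the exponential-size table $b$ and solving one such linear program. □
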